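\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the periodic factor in spectral asymptotics for an arbitrary arithmetically self-similar measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
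The equation $(-1)^\ell y^{(2\ell)}=\lambda\mu y$ with an arithmetically self-similar singular measure $\mu$ is considered. Its eigenvalue counting function is known to behave like $\lambda^Ds(\ln\lambda)$ with a periodic function $s$. We prove A.~I.~Nazarov's conjecture that $s$ is not constant, for all such measures and all $\ell$. For the Sturm--Liouville problem we show that $e^{Dt}s(t)$ is always locally constant outside a closed set of measure zero. The same holds for every $\ell$ if $\mu$ is not doubling. An application to small ball deviations of Gaussian processes is given.
\end{abstract}

\section{Introduction}
We extend and strengthen the main theorem of N.~V.~Rastegaev \cite{Rast} on the spectral asymptotics of the problem
\begin{equation}\label{problem}
\left\{
\begin{aligned}
&(-1)^\ell y^{(2\ell)}=\lambda\mu y,\\
&y^{(i)}(0)=y^{(i)}(1)=0,\quad 0\leq i<\ell,
\end{aligned}
\right.
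\end{equation}
where $\mu$ is a self-similar probability measure, that is, the derivative of a generalized Cantor ladder.

\begin{remark}\label{bc}
Passing to other self-adjoint boundary conditions changes the eigenvalue counting function by a bounded amount. So our results apply equally to the Neumann problem studied in \cite{Rast} for $\ell=1$.
\end{remark}

M.~Solomyak and E.~Verbitsky \cite{SV} and J.~Kigami and M.~L.~Lapidus \cite{KL} for $\ell=1$, and A.~I.~Nazarov \cite{Naz} for arbitrary $\ell$, proved that the counting function of \eqref{problem} satisfies
\begin{equation}\label{asymp}
N(\lambda)=\lambda^D\bigl(s(\ln\lambda)+o(1)\bigr),\qquad\lambda\to+\infty.
\end{equation}
The function $s$ is bounded and separated from zero. It is periodic if the self-similarity is arithmetic (Definition~\ref{arithm}), and constant otherwise. The following conjecture was made in \cite{Naz}.

\begin{conjecture}\label{conj}
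In the arithmetic case $s$ can be constant only if $\mu$ is the Lebesgue measure.
\end{conjecture}

A.~A.~Vladimirov and I.~A.~Sheipak \cite{VSh} confirmed it for $\ell=1$ and ladders with equal steps separated by equal non-empty intervals. Vladimirov \cite{V} carried their method over to the fourth order. The widest class of ladders so far is treated in \cite{Rast}.

\begin{theorem}[\cite{Rast}]\label{old}
Let $\ell=1$, let the self-similarity be arithmetic, and let all intermediate intervals of the ladder be non-empty. Then the non-decreasing function $\sigma(t)=e^{Dt}s(t)$ is purely singular.
\end{theorem}

When the steps touch, two one-parameter families with $\ell=1$ have been analysed by means of complex dynamics. For a two-step family C.~Sabot \cite{Sab} proved that the density of states is supported on a Cantor set. For a symmetric three-step family the spectrum is described by the Julia set of a cubic polynomial, which has measure zero, see \cite{Tep,CT}.

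The aim of this paper is twofold. First, we remove the assumption on the intermediate intervals from Theorem~\ref{old} and show that even the closed support of $d\sigma$ has measure zero. We obtain the same conclusion for every $\ell$ if $\mu$ is not doubling, for instance if at least one intermediate interval is non-empty. Second, we prove Conjecture~\ref{conj} for all $\ell$ and all self-similar measures.

The method differs from that of \cite{Rast} and draws on several known ideas. We locate the zeros of all minors of the transfer matrix by total positivity, in the manner of Gantmacher and Krein \cite{GK}. Gaps are found by an elementary form of the avalanche principle of Goldstein and Schlag \cite{GS}. The resulting relations between logarithmic potentials have the form of the equilibrium conditions for Nikishin systems \cite{NS}. For $\ell=1$ and doubling measures we adapt Kotani's theory \cite{Kot1,Kot2}, following the scheme used for substitution Schr\"odinger operators (see, e.g., \cite{Lenz}).

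The paper is organized as follows. Sect.~2 contains the definitions and the main results. Sect.~3 deals with transfer matrices, and Sect.~4 with the limit distributions of the zeros of their minors. The main results are proved in Sect.~5. In Sect.~6 they are applied to small ball deviations.

\section{Self-similar measures. Statement of the main results}
Put $n=2\ell$. Let $m\geq2$ and $I_i=[a_i,b_i]$, where
\[
0=a_1<b_1\leq a_2<b_2\leq\dots\leq a_m<b_m=1.
\]
The intervals $(b_i,a_{i+1})$ are called \emph{intermediate}, and $d_i\geq0$ denote their lengths. Let $S_i$ be an affine map of $[0,1]$ onto $I_i$, of either orientation, and let $\rho_i>0$, $\sum\rho_i=1$. There is a unique probability measure satisfying $\mu=\sum\rho_i\,\mu\circ S_i^{-1}$, and it has no atoms. If $\rho_i=|I_i|$ for all $i$, it is the Lebesgue measure. Otherwise it is singular: either its support has measure zero, or the law of large numbers for digits applies.

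\begin{definition}\label{arithm}
The self-similarity is \emph{arithmetic} if $\rho_i|I_i|^{n-1}=\tau^{\kappa_i}$ for some $\tau\in(0,1)$ and positive integers $\kappa_i$ with greatest common divisor $1$.
\end{definition}

In this case the exponent $D$ and the period $T$ of $s$ are given by
\[
\sum_{i=1}^m\tau^{\kappa_iD}=1,\qquad T=-\ln\tau.
\]
By H\"older's inequality $\sum(\rho_i|I_i|^{n-1})^{1/n}\leq1$, with equality only for the Lebesgue measure. Hence for singular $\mu$
\begin{equation}\label{Dsmall}
0<D<\frac1{2\ell}.
\end{equation}
We call $\mu$ \emph{doubling} if $\mu(A)\asymp\mu(A')$ uniformly over adjacent intervals $A,A'\subset[0,1]$ of equal length. A measure with some $d_i>0$ is not doubling.

\begin{theorem}\label{main1}
Let $\mu$ be arithmetically self-similar and different from the Lebesgue measure. Suppose that $\ell=1$ or that $\mu$ is not doubling. Then the continuous non-decreasing function $\sigma(t)=e^{Dt}s(t)$ is locally constant outside a closed set of Lebesgue measure zero. In particular, it is purely singular.
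\end{theorem}

\begin{theorem}\label{main2}
Let $\ell\geq1$ be arbitrary, and let $\mu$ be arithmetically self-similar and different from the Lebesgue measure. Then $s$ has infinitely many non-zero Fourier coefficients. In particular, Conjecture~\ref{conj} is true.
\end{theorem}

\begin{remark}
For $\ell\geq2$ and doubling $\mu$ we do not know whether $\sigma$ is singular.
\end{remark}

From now on $\mu$ is arithmetically self-similar and singular. For a word $w=i_1\dots i_p$ put $S_w=S_{i_1}\circ\dots\circ S_{i_p}$ and $\kappa(w)=\kappa_{i_1}+\dots+\kappa_{i_p}$. The segments $I_w=S_w[0,1]$ are called \emph{cells}. Let $\cP_0=\{[0,1]\}$. For $j\geq1$ let $\cP_j$ consist of the cells $I_w$ with $\kappa(w)\geq j>\kappa(w)-\kappa_{i_p}$. We equip $\cP_j$ with the measure $\mu_j=\tau^{-j}\mu$. With $K=\max\kappa_i$ we have
\begin{equation}\label{cell}
\tau^K\leq|I|^{n-1}\mu_j(I)\leq1,\qquad I\in\cP_j.
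\end{equation}
Since the numbers $\tau^{\kappa(w)D}$ sum to $1$ over $\cP_j$, we have $\#\cP_j\asymp\tau^{-jD}$. We shall repeatedly use the following decomposition.
\begin{itemize}
\item[$(*)$] Let $J>j\geq K$ and $I_w\in\cP_{J-j}$. The cells of $\cP_J$ lying in $I_w$ form the image under $S_w$ of $\cP_i$, where $i=J-\kappa(w)\in(j-K,j]$.
\end{itemize}

Let $h_{i,j}$ and $h'_{i,j}$ be the lengths of the cell of $\cP_j$ ending at $b_i$ and of the one starting at $a_{i+1}$. Any two neighbouring cells of $\cP_J$ are the image of such a pair under some $S_w$. The maps $S_1^{-1}$ and $S_m^{-1}$ send $0$ and $1$, respectively, into $\{0,1\}$. Therefore the words of the cells ending at $b_i$ are initial parts of one eventually periodic sequence, and similarly for $a_{i+1}$. Thus there are $\theta_i,\theta_i'\in(0,1)$ such that
\begin{equation}\label{geom}
h_{i,j}\,\theta_i^{-j}\ \text{ and }\ h'_{i,j}\,(\theta_i')^{-j}\ \text{ are eventually periodic in }j.
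\end{equation}

\begin{definition}
The ladder is \emph{balanced} if $d_i=0$ and $\theta_i=\theta_i'$ for all $i<m$.
\end{definition}

\begin{lemma}\label{balanced}
For a balanced ladder the ratio of the lengths of neighbouring cells of $\cP_j$ belongs to a finite set independent of $j$, and $\mu$ is doubling.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{geom}. Let $A,A'$ be adjacent intervals of equal length, and let $j$ be the least index such that $A\cup A'$ contains a cell of $\cP_j$. We may assume $j\geq1$. Then $A\cup A'$ is covered by at most two neighbouring cells of $\cP_{j-1}$. One of them has length at least $|A|$, and one has length at most $2|A|/\min|I_i|$. So their lengths are $\asymp|A|$, and by \eqref{cell} their measures are $\asymp\tau^j|A|^{1-n}$. A bounded number of subdivisions gives cells shorter than $|A|/2$ with measures of the same order. Each of $A,A'$ contains one of these.
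\end{proof}

\section{Auxiliary facts about transfer matrices}
Let $E_{ij}$ be the $n\times n$ matrix units and $Q=\sum E_{i,i+1}$. In terms of the column $Y=(y,y',\dots,y^{(n-1)})^\top$ the equation $y^{(n)}=z\mu y$ reads
\begin{equation}\label{system}
dY=(Q\,dx+zE_{n1}\,d\mu)\,Y.
\end{equation}
The transfer matrix $M(z)=M^0(z)$ is defined by $Y(1)=M(z)Y(0)$. Let $M^1(z)$ be the transfer matrix for the mirror image of $\mu$.

We write $X[\alpha,\beta]$ for the minor of $X$ with rows $\alpha$ and columns $\beta$, and $\wedge^kX$ for the matrix of minors of order $k$. Matrix norms are Euclidean operator norms. Let $\chi(A)$ be the ratio of the second singular value of $A$ to the first. Then
\begin{equation}\label{chi}
\chi(\wedge^kX)=\frac{\|\wedge^{k-1}X\|\,\|\wedge^{k+1}X\|}{\|\wedge^kX\|^2}\leq1.
\end{equation}
For $1\leq k<n$ put
\[
\Gamma_k=\{z\in\R:(-1)^kz\geq0\},\qquad\Omega_k=\mathbb C\setminus\Gamma_k,\qquad z_k=(-1)^{k-1}\in\Omega_k.
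\]

A matrix is \emph{totally non-negative} (TN) if all its minors are non-negative. Non-negative bidiagonal matrices are TN, as are products, direct sums and limits of TN matrices. In particular $e^{dQ}$ is TN for $d\geq0$.

\begin{proposition}[see \cite{GK,Pin}]\label{TN}
The eigenvalues of a square TN matrix are real and non-negative. Every TN matrix is a limit of matrices all of whose minors are positive.
\end{proposition}

Consider finite products of constant TN matrices and matrices $\mathbf1+tzE_{n1}$ with $t\geq0$. Let $\cS$ be the set of their limits, locally uniform in $z$. This is a semigroup. Approximating $\mu$ weakly by measures with finitely many atoms, we see that $M^e(cz)\in\cS$ for $c>0$, $e=0,1$.

\begin{lemma}\label{zeros}
A minor of order $k$ of $X\in\cS$ either vanishes identically, or has no zeros in $\Omega_k$ and is positive on $\Omega_k\cap\R$.
\end{lemma}
\begin{proof}
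By Hurwitz's theorem and Proposition~\ref{TN} it suffices to treat
\[
X(z)=B_q(\mathbf1+t_qzE_{n1})B_{q-1}\cdots B_1(\mathbf1+t_1zE_{n1})B_0,
\]
where all minors of the matrices $B_p$ are positive. Apply the factors to a vector $Y$ one by one, but replace the action of $\mathbf1+t_pzE_{n1}$ by the map
\[
(y_1,\dots,y_n,f_p)\mapsto(u_p,y_1,\dots,y_{n-1},y_n+f_p),\qquad u_p=t_py_1,
\]
with an independent variable $f_p$. This map has a non-negative bidiagonal matrix. We keep $u_1,\dots,u_{p-1}$ in front of these coordinates and $f_{p+1},\dots,f_q$ behind them. The composition is a map $(Y,f)\mapsto(u,\widetilde Y)$,
\[
u=W_{11}Y+W_{12}f,\qquad\widetilde Y=W_{21}Y+W_{22}f,
\]
whose matrix $W$ is TN. Here $W_{21}=X(0)$, and $W_{12}$ is strictly lower triangular. Setting $f=zu$ restores the original product, so
\[
X(z)=W_{21}+zW_{22}(\mathbf1-zW_{12})^{-1}W_{11}.
\]
Let $A$ be the submatrix of $W_{21}$ with rows $\alpha$ and columns $\beta$, so that $\det A>0$. Let $P$ consist of the columns $\beta$ of $W_{11}$, and $R$ of the rows $\alpha$ of $W_{22}$. Since $\det(\mathbf1-zW_{12})=1$,
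\[
X(z)[\alpha,\beta]=\det A\cdot\det(\mathbf1-zG),\qquad G=W_{12}-PA^{-1}R.
\]
By the Schur complement formula, a minor of $G$ of order $r$, multiplied by $(-1)^{kr}\det A$, is a minor of the submatrix $\left(\begin{smallmatrix}P&W_{12}\\A&R\end{smallmatrix}\right)$ of $W$. Thus $(-1)^kG$ is TN, and Proposition~\ref{TN} completes the proof.
\end{proof}

For a non-zero minor $f$ of order $k$ let $\arg f$ be the continuous branch in $\Omega_k$ that vanishes on $\Omega_k\cap\R$. Call $X$ \emph{full} if none of its minors vanishes identically.

\begin{lemma}\label{args}
Let $X,Y\in\cS$. The following holds in $\Omega_k$ for minors of order $k$.

\textup{(a)} If $X[\alpha,\gamma]\,Y[\gamma,\beta]\not\equiv0$, then
\[
\bigl|\arg(XY)[\alpha,\beta]-\arg X[\alpha,\gamma]-\arg Y[\gamma,\beta]\bigr|\leq n\pi.
\]

\textup{(b)} If $X$ is full, the arguments of any two of its minors differ by at most $n^2\pi$.
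\end{lemma}
\begin{proof}
Suppose that $f\not\equiv0$ and that for every $t\geq0$ the function $f+tg$ is a minor of order $k$ of an element of $\cS$. By Lemma~\ref{zeros}, $g\geq0$ on $\Omega_k\cap\R$, and $f+tg$ has no zeros in $\Omega_k$. So $g/f$ takes no negative values. Consequently $|\arg(f+g)-\arg f|<\pi$. If $g$ is itself a non-zero minor, then also $|\arg g-\arg f|<\pi$.

(a) By the Cauchy--Binet formula, $(X\diag(t_1,\dots,t_n)Y)[\alpha,\beta]$ is affine in each $t_i$. Start from $t_1=\dots=t_n=1$ and replace the $t_i$ with $i\notin\gamma$ by zero one at a time. We end at $X[\alpha,\gamma]Y[\gamma,\beta]$, and each step changes the argument by less than $\pi$.

(b) Let $i\in\alpha$, $i+1\notin\alpha$, and let $\alpha'$ be $\alpha$ with $i$ replaced by $i+1$. Then $X[\alpha,\beta]+tX[\alpha',\beta]$ is a minor of $(\mathbf1+tE_{i,i+1})X$. So the arguments of $X[\alpha,\beta]$ and $X[\alpha',\beta]$ differ by less than $\pi$. Columns are treated in the same way, and any two minors are connected by at most $n^2$ such moves or their inverses.
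\end{proof}

\begin{remark}\label{count}
By the argument principle, the boundary value of $\arg f$ from above at a point $x\in\Gamma_k$ with $f(x)\neq0$ is $\pm\pi$ times the number of zeros of $f$ in $\{|z|<|x|\}$. The sign depends only on $k$. Thus Lemma~\ref{args} also compares counting functions of zeros, with an error depending only on $n$.
\end{remark}

Denote the upper right corner minor of $M$ by
\[
\Delta_k(z)=M(z)\bigl[\{1,\dots,k\},\{n-k+1,\dots,n\}\bigr].
\]
For $d>0$ the corner minors of $e^{dQ}$ are positive, because a non-zero polynomial of degree less than $n$ cannot have two zeros of multiplicities $n-k$ and $k$. In particular $\Delta_k(0)>0$. Put
\[
\Lambda_h=\diag\bigl(h^{i-(n+1)/2}\bigr)_{i=1}^n.
\]

\begin{lemma}\label{M}
The matrices $M^0,M^1$ are full, and their entries are entire functions of order at most $1/n$. They have the same corner minors, and $\Delta_k=\Delta_{n-k}$.
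\end{lemma}
\begin{proof}
The matrix of minors of order $k$ solves \eqref{system} with $Q$ and $E_{n1}$ acting on $\wedge^k\mathbb C^n$ as derivations. In the standard basis, $Q$ replaces an index $i+1$ by $i$ with coefficient $1$, and $E_{n1}$ replaces the index $1$ by $n$ with coefficient $(-1)^{k-1}$. So for $z=z_k$ all terms of the series of successive approximations are non-negative. These cyclic moves lead from any $k$-element set to any other. Every iterated integral in $dx$ and $d\mu$ is positive, since $\mu$ has no atoms. Hence all entries of $\wedge^kM^e(z_k)$ are positive.

After conjugation by $\Lambda_h$ with $h=|z|^{-1/n}$, the coefficient of \eqref{system} has total variation at most $2|z|^{1/n}$. This gives the bound on the order.

Let $R$ be the matrix that reverses the order of coordinates. Since $RQ^\top R=Q$ and $RE_{n1}^\top R=E_{n1}$, we have $M^1=RM^\top R$. So the corner minor of $M^1$ of order $k$ is $\Delta_k$. On the other hand, since $n$ is even, the substitution $x\mapsto1-x$ gives $M^1=HM^{-1}H$ with $H=\diag((-1)^i)$. As $\det M=1$, Jacobi's formula for minors of the inverse shows that the same minor equals $\Delta_{n-k}$.
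\end{proof}

A \emph{block} is a run of consecutive cells of some $\cP_j$ with the measure $\mu_j$, or the mirror image of such a run. Consider the equation $y^{(n)}=z\mu_jy$ on a block, and use the coordinates $\Lambda_hY$ on each cell of length $h$. The transfer matrix across the block takes the form
\begin{equation}\label{block}
X(z)=M_q(z)C_{q-1}\cdots C_1M_1(z).
\end{equation}
We call it a \emph{block matrix}. By scaling, each $M_p(z)$ belongs to the finite list $M^e(\tau^rz)$, $e=0,1$, $0\leq r<K$. The \emph{junction matrix} between cells of lengths $h,h'$ at distance $d$ is
\[
C(h,d,h')=\Lambda_{h'}e^{dQ}\Lambda_h^{-1}.
\]
It does not change when $h,d,h'$ are multiplied by a common factor. So all junction matrices belong to the set
\[
\fC=\bigl\{C(h_{i,j},d_i,h'_{i,j}),\ C(h'_{i,j},d_i,h_{i,j}):\ i<m,\ j\geq1\bigr\}.
\]
Block matrices are full elements of $\cS$ with determinant $1$. For fixed $k$ we write $\widehat C=\wedge^kC/\|\wedge^kC\|$.

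\begin{lemma}\label{junction}
\textup{(a)} The set $\{\widehat C:C\in\fC\}$ contains a $\delta$-net of cardinality $O(\ln(1/\delta))$ as $\delta\to0$.

\textup{(b)} If the ladder is not balanced, there are $i$ and $c>0$ such that $\chi(\wedge^kC)=O(e^{-cj})$ for both junction matrices with indices $i,j$.
\end{lemma}
\begin{proof}
Let $|\alpha|$ be the sum of the elements of $\alpha$. Up to a common factor, the entries of $\wedge^kC(h,d,h')$ are
\[
(h')^{|\alpha|}\,h^{-|\beta|}\,e^{dQ}[\alpha,\beta].
\]
Let $j$ run over a residue class modulo a common period in \eqref{geom}. Then each non-zero entry is eventually a geometric progression with positive terms. So $\widehat C$ converges exponentially fast along this class, which gives (a).

If $d_i>0$, the corner entry exceeds all others by an exponentially large factor. If $d_i=0$ and $\theta_i\neq\theta_i'$, the matrix is diagonal, and the same is true of the entry with $\alpha=\{1,\dots,k\}$ or of the one with $\alpha=\{n-k+1,\dots,n\}$. This gives (b).
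\end{proof}

The main estimate of this section says that strong cancellation at a junction is rare.

\begin{lemma}\label{cancel}
\textup{(a)} For each $z\in\Omega_k$ the moduli of all entries of $\wedge^kX(z)$ are comparable, uniformly over block matrices $X$.

\textup{(b)} There is $\eta>0$ such that for every bounded interval $B\subset\Gamma_k$, all block matrices $X,Y$, all $C\in\fC$ and all $\delta>0$
\[
\mes\bigl\{x\in B:\|\wedge^kX(x)\,\widehat C\,{\wedge^k}Y(x)\|<\delta\,\|\wedge^kX(x)\|\,\|\wedge^kY(x)\|\bigr\}\leq c_B\,\delta^\eta.
\]
\end{lemma}
\begin{proof}
Apply $\wedge^k$ to \eqref{block} at $z=z_k$. The outer factors come from a finite list of matrices with positive entries, and the other factors are non-negative. This proves (a) at $z_k$. By Lemma~\ref{args}(b) the logarithm of the ratio of two entries has uniformly bounded imaginary part in $\Omega_k$. Being bounded at $z_k$, it is uniformly bounded on compact subsets of $\Omega_k$. This proves (a).

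Let $f$, $g$ and $F$ be arbitrary entries of $\wedge^kX$, $\wedge^kY$ and $\wedge^kX\,\widehat C\,{\wedge^k}Y$, and put $h=fg/F$. Since $\widehat C$ is non-negative with norm $1$, part (a) gives $h(z_k)\asymp1$. The principal minors of $C$ are positive, so Lemma~\ref{args} gives $|\arg h|\leq1/\eta$ with $\eta=\eta(n)$. Hence $\Re h^\eta\geq|h|^\eta\cos1$, and $\Re h^\eta$ is a positive harmonic function in $\Omega_k$. The integral of its boundary values against harmonic measure does not exceed its value at $z_k$. Therefore
\[
\cos1\int_{\Gamma_k}\frac{|h(x)|^\eta\,dx}{\pi\sqrt{|x|}\,(1+|x|)}\leq h(z_k)^\eta=O(1).
\]
It remains to apply Chebyshev's inequality and to sum over the choices of $f$ and $g$.
\end{proof}

\section{Auxiliary facts about the spectrum}
Let $N_k(x)$ be the number of zeros of $\Delta_k$ in $\{|z|<x\}$. The function $\Delta_\ell((-1)^\ell\lambda)$ is the characteristic determinant of the self-adjoint problem \eqref{problem}, so $N_\ell=N$.

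The matrix $M(z)$ is a product of matrices $M^{e_i}(\tau^{\kappa_i}z)$, $i=1,\dots,m$, and of constant TN matrices with positive principal minors. Lemmas~\ref{args} and~\ref{M} together with Remark~\ref{count} give
\[
N_k(x)=\sum_{i=1}^mN_k(\tau^{\kappa_i}x)+O(1).
\]
Thus $v_j=\tau^{jD}N_k(\tau^{-j}x)$ satisfies $v_j=\sum\tau^{\kappa_iD}v_{j-\kappa_i}+O(\tau^{jD})$, and it vanishes for large negative $j$. By the discrete renewal theorem the limit
\[
\cN_k(x)=\lim_{j\to\infty}\tau^{jD}N_k(\tau^{-j}x)=x^Ds_k(\ln x)
\]
exists locally uniformly in $x>0$, and $N_k(x)=O(x^D)$. The function $\cN_k$ is non-decreasing, and $s_k$ is bounded and $T$-periodic. Note that $s_k=s_{n-k}$, $s_\ell=s$ and $\sigma(t)=\cN_\ell(e^t)$. Define
\begin{gather*}
\Sigma_k=(-1)^k\operatorname{supp}d\cN_k\subset\Gamma_k,\qquad
U_k(z)=\int_0^\infty\ln\Bigl|1-\frac{(-1)^kz}x\Bigr|\,d\cN_k(x),\\
U_0=U_n=0,\qquad g_k=2U_k-U_{k-1}-U_{k+1}.
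\end{gather*}

Let $X_j^0$ be the block matrix of the whole of $\cP_j$, and $X_j^1$ that of its mirror image. If $h,h'$ are the lengths of the first and the last cell, then
\begin{equation}\label{Xj}
X_j^e(z)=\Lambda_{h'}M^e(\tau^{-j}z)\Lambda_h^{-1},\qquad|\ln h|+|\ln h'|=O(j).
\end{equation}
The next lemma is a version of the Thouless formula (cf.\ \cite{Sab}).

\begin{lemma}\label{potential}
\textup{(a)} $\tau^{jD}\ln|\Delta_k(\tau^{-j}z)|\to U_k(z)$ pointwise in $\Omega_k$ and in $L_{1,loc}(\R)$.

\textup{(b)} $\tau^{jD}\ln\|\wedge^kX_j^e(z)\|\to U_k(z)$ for $z\in\Omega_k$.

\textup{(c)} $U_k\geq0$ and $g_k\geq0$ everywhere, and $\cN_k$ is continuous.
\end{lemma}
\begin{proof}
Since $\Delta_k$ has order less than $1$, Hadamard's theorem gives
\[
\tau^{jD}\ln\Bigl|\frac{\Delta_k(\tau^{-j}z)}{\Delta_k(0)}\Bigr|=\int_0^\infty\ln\Bigl|1-\frac{(-1)^kz}x\Bigr|\,d\bigl(\tau^{jD}N_k(\tau^{-j}x)\bigr).
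\]
The distribution functions on the right converge to $\cN_k$ and are uniformly $O(x^D)$. The integrand is continuous in $x$, is $O(|\ln x|)$ at zero and is $O(1/x)$ at infinity. This is true for fixed $z\in\Omega_k$, and also when the integrand is regarded as a function of $x$ with values in $L_1(-R,R)$. Part (a) follows. Part (b) follows from (a), \eqref{Xj} and Lemma~\ref{cancel}(a).

By (b) and \eqref{chi}, $g_k\geq0$ off the real axis. So the sequence $U_0,\dots,U_n$ is concave, and hence non-negative. Both inequalities extend to $\R$, because $U_k(x+\ii\eps)\downarrow U_k(x)$ as $\eps\downarrow0$. A jump of $\cN_k$ would make $U_k$ equal to $-\infty$ at some point.
\end{proof}

For fixed $k$ and $j\geq K$ put
\[
\mathcal X_j=\{X_i^e:\ j-K<i\leq j,\ e=0,1\},\qquad\chi_j(x)=\max_{X\in\mathcal X_j}\chi(\wedge^kX(x)),
\]
and let $\delta_j=j^{-2/\eta}$, with $\eta$ from Lemma~\ref{cancel}.

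\begin{lemma}\label{gap}
For almost every $x\in\Sigma_k$ we have $\chi_j(x)>\delta_j^2/256$ for all large $j$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{cancel}(b) with $\delta=\delta_j$ to all $X,Y\in\mathcal X_j$ and to all elements of a $\delta_j/2$-net from Lemma~\ref{junction}(a). The exceptional subset of a bounded interval has measure $O(j^{-2}\ln j)$. By the Borel--Cantelli lemma, for almost every $x\in\Gamma_k$ and all large $j$,
\begin{equation}\label{angle}
\|\wedge^kX(x)\,\widehat C\,{\wedge^k}Y(x)\|\geq\tfrac12\delta_j\|\wedge^kX(x)\|\,\|\wedge^kY(x)\|
\end{equation}
for all $X,Y\in\mathcal X_j$ and all $C\in\fC$. Fix such $x$ and $j$, with $j$ so large that $\delta:=\delta_j/4<\binom nk^{-1/2}$. Suppose that $\chi_j(x)\leq\eps:=\delta^2/16$. We show that $x\notin\Sigma_k$.

Consider the finitely many functions $A(z)=\wedge^kX(z)/\|\wedge^kX(x)\|$ with $X\in\mathcal X_j$. For each of them there are unit vectors $u_A,v_A$ with $\|A(x)-u_Av_A^*\|\leq\eps$. By \eqref{angle},
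\[
|v_{A'}^*\widehat Cu_A|\geq2\delta-2\eps\geq\delta\qquad\text{for all }A,\ A',\ C.
\]
Choose a complex disc $O$ centred at $x$ in which $\|A(z)-u_Av_A^*\|\leq2\eps$ for all $A$.

Call a vector $\xi$ \emph{admissible} for $A$ if $\|\xi\|\leq2$ and $|v_A^*\xi|\geq\delta/2$. For such $\xi$ and $z\in O$,
\begin{equation}\label{cone}
A(z)\xi=(v_A^*\xi)(u_A+w),\qquad\|w\|\leq8\eps/\delta=\delta/2.
\end{equation}
The vector $\widehat C(u_A+w)$ is then admissible for every $A'$.

By $(*)$, for $J>j$ the matrix $\wedge^kX_J^0(z)$ is a non-zero multiple of a product $A_q(z)\widehat C_{q-1}\cdots\widehat C_1A_1(z)$. Some coordinate vector is admissible for $A_1$. By \eqref{cone} and induction, the product sends it to a non-zero multiple of $u_{A_q}+w$ with $\|w\|\leq\delta/2$. Some coordinate of $u_{A_q}$ exceeds $\delta$ in modulus. Therefore some minor of $X_J^0$ of order $k$ has no zeros in $O$.

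By Lemma~\ref{args}(b), Remark~\ref{count} and \eqref{Xj}, the number of zeros of $\Delta_k(\tau^{-J}z)$ in $O$ is bounded as $J\to\infty$. Hence $\cN_k$ is constant near $|x|$.
\end{proof}

We arrive at the main statement of this section.

\begin{theorem}\label{key}
Let $1\leq k<n$.

\textup{(a)} $g_k=0$ Lebesgue almost everywhere on $\Sigma_k$.

\textup{(b)} If the ladder is not balanced, then $\mes\Sigma_k=0$.
\end{theorem}
\begin{proof}
(a) Choose $j_p\to\infty$ such that the convergence in Lemma~\ref{potential}(a) holds almost everywhere on $\R$ along each sequence $i=j_p-r$, $0\leq r<K$. Let $x\in\Gamma_k\setminus\{0\}$ be a point of convergence. We use \eqref{chi} for $X=X_i^e(x)$. In the denominator we bound the norm from below by the corner minor and use \eqref{Xj}. In the numerator Lemma~\ref{potential}(b) applies, since $x\in\Omega_{k\pm1}$; the factors with index $0$ or $n$ equal $1$. Along each of the sequences we get
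\[
\limsup\tau^{iD}\ln\chi(\wedge^kX_i^e(x))\leq-g_k(x).
\]
If $g_k(x)>0$, then $\chi_{j_p}(x)$ decays faster than any power of $j_p$. By Lemma~\ref{gap} this happens only on a null subset of $\Sigma_k$.

(b) Write $X_j^e=XCY$, where $C$ is the junction matrix from Lemma~\ref{junction}(b) and $X,Y$ are block matrices. The second singular value of $\wedge^kX\,\widehat C\,{\wedge^k}Y$ is at most $\chi(\wedge^kC)\|\wedge^kX\|\,\|\wedge^kY\|$. By Lemma~\ref{cancel}(b) and the Borel--Cantelli lemma, at almost every $x\in\Gamma_k$ the first singular value is at least $\delta_j\|\wedge^kX\|\,\|\wedge^kY\|$ for all large $j$. So $\chi_j(x)$ decays exponentially almost everywhere on $\Gamma_k$, and Lemma~\ref{gap} gives the claim.
\end{proof}

\section{Proofs of the main results}
Let $\widehat s_k(p)$ be the coefficient of $e^{2\pi\ii pt/T}$ in the Fourier series of $s_k$. Put $s_0=s_n=0$ and $D_p=D+2\pi\ii p/T$.

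\begin{lemma}\label{fourier}
For $0\leq\varphi\leq\pi$ the function $t\mapsto e^{-Dt}U_k(z_ke^{t+\ii\varphi})$ is $T$-periodic, and its Fourier coefficients are
\[
\frac{\pi\cos(\varphi D_p)}{\sin(\pi D_p)}\,\widehat s_k(p).
\]
\end{lemma}
\begin{proof}
For $\varphi<\pi$, integration by parts shows that this function is the half-sum of the two integrals
\[
\int_0^\infty\frac{e^{\pm\ii\varphi}u^{D-1}}{u+e^{\pm\ii\varphi}}\,s_k(t+\ln u)\,du.
\]
Now use Fubini's theorem and the formula
\[
\int_0^\infty\frac{wu^{a-1}}{u+w}\,du=\frac{\pi w^a}{\sin\pi a},\qquad0<\Re a<1,\quad|\arg w|<\pi.
\]
As $\varphi\uparrow\pi$ the functions decrease, and they are non-negative. So they converge in $L_1(0,T)$ to the function with $\varphi=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that for some $k$ the function $s_k$ is a trigonometric polynomial with positive mean. Then $\cN_k$ is real-analytic and non-constant on $(0,\infty)$, so $\Sigma_k=\Gamma_k$. By Theorem~\ref{key}(a), $2U_k=U_{k-1}+U_{k+1}$ almost everywhere on $\Gamma_k$. In Lemma~\ref{fourier} this half-line corresponds to $\varphi=\pi$ for $U_k$ and to $\varphi=0$ for $U_{k\pm1}$. Hence
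\begin{equation}\label{cheb}
2\cos(\pi D_p)\,\widehat s_k(p)=\widehat s_{k-1}(p)+\widehat s_{k+1}(p),\qquad p\in\mathbb Z.
\end{equation}

Now assume that $s=s_\ell$ is a trigonometric polynomial. We claim that
\begin{equation}\label{induct}
\widehat s_{\ell-r}(p)=\cos(r\pi D_p)\,\widehat s_\ell(p),\qquad0\leq r\leq\ell.
\end{equation}
This is trivial for $r=0$. Suppose that it holds up to some $r<\ell$. Then $s_{\ell-r}$ is a trigonometric polynomial, and its mean is positive by \eqref{Dsmall}. So \eqref{cheb} holds with $k=\ell-r$. This gives \eqref{induct} for $r+1$: for $r=0$ we use $s_{\ell+1}=s_{\ell-1}$, and for $r\geq1$ the addition formula for the cosine.

Taking $r=\ell$ and $p=0$ in \eqref{induct}, we obtain $0=\cos(\ell\pi D)\,\widehat s_\ell(0)$. This contradicts \eqref{Dsmall}.
\end{proof}

To prove Theorem~\ref{main1} we need two more facts. The first is classical: it combines the limit point case of Weyl's alternative with M.~G.~Krein's uniqueness theorem.

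\begin{proposition}[see \cite{KK,DM}]\label{weyl}
Let $\nu$ be a locally finite measure on $\R$ without atoms that gives infinite mass to every half-line. For $\Im\lambda>0$ the equation $-y''=\lambda\nu y$ has solutions $y_\pm$, unique up to a factor, that belong to $L_2(\nu)$ near $\pm\infty$. The functions $m_\pm^\nu(t,\lambda)=\pm y_\pm'(t)/y_\pm(t)$ are holomorphic in $\lambda$ and have positive imaginary part. Moreover:

\textup{(a)} As $R\to+\infty$, the values $\pm y'(t)/y(t)$ for all non-zero solutions with $\pm\Im(y'\overline y)(\pm R)\geq0$ tend to $m_\pm^\nu(t,\lambda)$, locally uniformly in $t$ and $\lambda$.

\textup{(b)} The function $m_+^\nu(t,\cdot)$ determines the restriction of $\nu$ to $[t,\infty)$.
\end{proposition}

A \emph{similarity} is a map $Bx=rx+c$ with $r>0$. It acts on measures by $(B\nu)(E)=r^{-1}\nu(B^{-1}E)$. This action preserves the equation $-y''=\lambda\nu y$ and the product of the length and the mass of an interval.

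\begin{lemma}\label{rigid}
Let $\nu$ be a singular measure without atoms, and let $O$ be an open interval with $\nu(O)>0$. If $B_q\to\mathrm{id}$ are similarities and $B_q\nu=\nu$ on $O$, then $B_q=\mathrm{id}$ for large $q$.
\end{lemma}
\begin{proof}
Otherwise we may assume that $B_qx=r_qx+c_q$ is never the identity. For $\phi\in C_0^\infty(O)$ we have $\int(r_q^{-1}\phi\circ B_q-\phi)\,d\nu=0$. Divide by $|r_q-1|+|c_q|$ and pass to the limit along a subsequence. We get
\[
\int\bigl((ax+b)\phi'-a\phi\bigr)\,d\nu=0
\]
with $(a,b)\neq(0,0)$ independent of $\phi$. Thus the derivative of the distribution $(ax+b)\nu$ in $O$ is a measure. So $(ax+b)\nu$ is absolutely continuous in $O$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Continuity was shown in Lemma~\ref{potential}(c), so we have to prove that $\mes\Sigma_\ell=0$. If the ladder is not balanced, this is Theorem~\ref{key}(b). By Lemma~\ref{balanced} this covers all measures that are not doubling.

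It remains to consider a balanced ladder with $\ell=1$. Assume that $\mes\Sigma_1>0$. In Steps 1--3 we deduce that the left half of any blow-up of $\mu$ determines its right half. In Step 4 we show that this is impossible.

\paragraph{Step 1.} \emph{Kotani's estimate.}
Put $L(\lambda)=U_1(-\lambda)=\frac12g_1(-\lambda)$. By Theorem~\ref{key}(a) there is a bounded set $Z\subset(0,\infty)$ of positive measure on which $L=0$ and $\cN_1$ has a finite derivative. For $x\in Z$ Fatou's theorem gives
\[
\partial_\eps L(x+\ii\eps)=\int_0^\infty\frac{\eps\,d\cN_1(u)}{(u-x)^2+\eps^2}\to\pi\cN_1'(x),\qquad\eps\downarrow0.
\]
Since $L(x+\ii0)=0$, it follows that
\begin{equation}\label{Theta}
\Theta(x,\eps):=\frac{L(x+\ii\eps)}\eps-\partial_\eps L(x+\ii\eps)\to0,\qquad x\in Z.
\end{equation}

Fix $\lambda=x+\ii\eps$. Let $y_\pm$ be non-zero solutions of $-y''=\lambda\mu_Jy$ with $y_-(0)=y_+(1)=0$, and let $m_\pm=\pm y_\pm'/y_\pm$. Let $[t_0,t_1]$ be the union of all cells of $\cP_J$ except the first and the last. We have
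\[
\Phi(t):=\Im(y_-\overline{y_-'})(t)=\eps\int_0^t|y_-|^2\,d\mu_J,\qquad d\ln\Phi=\frac{\eps\,d\mu_J}{\Im m_-}.
\]
The expression $\Im(y\overline{y'})$ does not change when we pass to the coordinates $\Lambda_hY$. Normalize $y_-$ so that its initial vector in these coordinates is $(0,1)^\top$. Then $\Phi(t_0)$ takes finitely many positive values as $J$ varies, and $\Phi(t_1)\leq\Phi(1)\leq\|X_J^0(-\lambda)\|^2$. The same argument applies to $y_+$ and $X_J^1$. By Lemma~\ref{potential}(b),
\begin{equation}\label{K1}
\limsup_{J\to\infty}\tau^{JD}\int_{t_0}^{t_1}\Bigl(\frac1{\Im m_+}+\frac1{\Im m_-}\Bigr)d\mu_J\leq\frac{4L(\lambda)}\eps.
\end{equation}

The diagonal of the Dirichlet Green function is $G(t)=-1/(m_++m_-)$. Let $\lambda_p$ be the eigenvalues of \eqref{problem}. The eigenfunction expansion gives
\[
\int_0^1\Im G\,d\mu_J=\sum_p\frac\eps{|\tau^J\lambda_p-\lambda|^2}.
\]
Comparing the expansion with the one at $\lambda=0$, we also get $|G(t)|\leq c(\lambda)\,t(1-t)$. So by \eqref{cell} the two extreme cells contribute $O(1)$ to the last integral, and
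\begin{equation}\label{K2}
\tau^{JD}\int_{t_0}^{t_1}\Im G\,d\mu_J\to\partial_\eps L(x+\ii\eps).
\end{equation}

Let $\psi(u)=(u-\ii)/(u+\ii)$. For $u,v$ in the upper half-plane we have $|u|\leq|u+\ii|$ and $|u+\ii|^2\geq4\Im u$, and likewise for $v$. Therefore
\begin{align*}
\bigl|\psi(u)-\overline{\psi(v)}\bigr|^2=\frac{4|u+\overline v|^2}{|u+\ii|^2|v+\ii|^2}
&\leq2\,\frac{|u+\overline v|^2}{|u+v|^2}\Bigl(\frac1{\Im u}+\frac1{\Im v}\Bigr)\\
&=2\Bigl(\frac1{\Im u}+\frac1{\Im v}+4\Im\frac1{u+v}\Bigr).
\end{align*}
Let $h=h(t)$ be the length of the cell of $\cP_J$ containing $t$, and put
\[
F_J(t,\lambda)=\psi(hm_+)-\overline{\psi(hm_-)}.
\]
Then $|F_J|\leq2$, and by \eqref{cell} the measure $h\,d\mu_J$ gives every cell a mass between $\tau^K$ and $1$. From \eqref{K1} and \eqref{K2},
\[
\limsup_{J\to\infty}\tau^{JD}\int_0^1|F_J(t,x+\ii\eps)|^2\,h\,d\mu_J\leq8\,\Theta(x,\eps).
\]
The quantity under the upper limit is bounded uniformly in $J$, $x$ and $\eps$. Fatou's lemma, dominated convergence and \eqref{Theta} yield
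\begin{equation}\label{K3}
\lim_{\eps\downarrow0}\ \limsup_{J\to\infty}\ \tau^{JD}\int_0^1\Bigl(\int_Z|F_J(t,x+\ii\eps)|^2\,dx\Bigr)h\,d\mu_J=0.
\end{equation}

\paragraph{Step 2.} \emph{Limit strings.}
A \emph{limit string} is a measure $\nu$ on $\R$ together with a locally finite partition of $\R$ into segments, also called cells, such that every finite run of cells with its measure is similar to a block. Similarities map limit strings to limit strings. Limit strings are singular, satisfy \eqref{cell}, and are doubling with the same constant as $\mu$. By doubling, they give infinite mass to every half-line.

Consider the blocks and limit strings moved by a similarity so that $[0,1]$ is one of their cells. By Lemma~\ref{balanced}, for each $q$ there are finitely many possibilities for the $q$ cells on either side of $[0,1]$, together with the measure. By doubling, the mass of $[-R,R]$ is bounded in terms of $R$. So by \eqref{cell} the lengths of the cells inside $[-R,R]$ are bounded below in terms of $R$.

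The diagonal argument now shows that limit strings exist. It also shows that every sequence of limit strings having $[0,1]$ as a cell contains a subsequence that \emph{stabilizes}: on each bounded interval its terms eventually coincide with one limit string.

\paragraph{Step 3.} \emph{If the measures of two limit strings coincide on $(-\infty,0)$, they coincide on $\R$.}
We first prove that every limit string $\nu$ is reflectionless on $Z$, that is,
\begin{equation}\label{refl}
m_+^\nu(t,x+\ii0)=-\overline{m_-^\nu(t,x+\ii0)}\qquad\text{for a.e. }x\in Z.
\end{equation}
When $t$ changes, $m_+^\nu$ and $-m_-^\nu$ undergo the same linear fractional map, which is entire in $\lambda$ and real for real $\lambda$. So it suffices to prove \eqref{refl} for one $t$. We may assume that $[0,1]$ is a cell.

The $2q+1$ cells centred at $[0,1]$ are similar, up to reflection, to a run in some $\cP_j$. Each word $w$ with $\kappa(w)=J-j$ gives a copy of this run in $\cP_J$, possibly reflected, and these copies do not overlap. By the renewal theorem the number of such words is $\asymp\tau^{-JD}$ as $J\to\infty$. Hence by \eqref{K3} there are $\eps_q\in(0,1/q)$, an index $J$ and a point $t$ in the middle cell of one of the copies such that the function $H_q(\lambda)=F_J(t,\lambda+\ii\eps_q)$ satisfies
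\[
\int_Z|H_q(x)|^2\,dx<1/q.
\]

Map this copy back onto the cells of $\nu$, and let $t_q\in[0,1]$ be the image of $t$. A reflection interchanges $m_+$ and $m_-$, so if one is needed we replace $H_q$ by $-\overline{H_q}$. The functions $hm_\pm$ turn into the values $\pm y'(t_q)/y(t_q)$ for solutions of $-y''=(\lambda+\ii\eps_q)\nu y$ that satisfy the sign conditions of Proposition~\ref{weyl}(a) throughout these $2q+1$ cells. Along a subsequence $t_q\to t_*$, and in the upper half-plane
\[
H_q(\lambda)\to H(\lambda):=\psi\bigl(m_+^\nu(t_*,\lambda)\bigr)-\overline{\psi\bigl(m_-^\nu(t_*,\lambda)\bigr)}.
\]
These functions are harmonic and uniformly bounded. So their boundary values converge weakly-$*$ in $L_\infty(\R)$, and $H(x+\ii0)=0$ almost everywhere on $Z$. Since $\overline{\psi(v)}=\psi(-\overline v)$, this is \eqref{refl}.

The restriction of $\nu$ to $(-\infty,0)$ determines $m_-^\nu(0,\cdot)$. By \eqref{refl} it determines the boundary values of the bounded holomorphic function $\psi(m_+^\nu(0,\cdot))$ on a set of positive measure, and therefore the function itself. Proposition~\ref{weyl}(b) gives the claim.

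\paragraph{Step 4.} \emph{The contradiction.}
Fix a limit string $\nu_0$. For each $q$, two different runs of $q$ cells of $\nu_0$ are similar. So there is a similarity $A_q\neq\mathrm{id}$ such that $A_q\nu_0=\nu_0$ on a run of $q$ cells of $\nu_0$.

This equality cannot persist on the whole half-line to the right. Suppose that it does. If the ratio of $A_q$ is not $1$, the masses of successive periods form a decreasing geometric progression. Then the half-line has finite mass, which is false. If the ratio is $1$, then $\nu_0$ is periodic on the half-line, and by \eqref{cell} the lengths of its cells there are bounded below. By $(*)$ the half-line contains runs similar, up to reflection, to the whole of $\cP_i$ with arbitrarily large $i$. Their lengths tend to infinity. Rescaling them, we find that $\mu$ is invariant on $(\frac14,\frac34)$ under arbitrarily small non-zero translations. This contradicts Lemma~\ref{rigid}.

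So there is a last point up to which the equality persists. Apply a common similarity to $\nu_0$ and $A_q\nu_0$. We obtain limit strings $\nu_q,\nu_q'$ and points $t_q\in[0,1)$ such that $[0,1]$ is a cell of $\nu_q$ and
\begin{equation}\label{split}
\nu_q=\nu_q'\ \text{ on }[-R_q,t_q],\qquad\nu_q\neq\nu_q'\ \text{ on }[t_q,1].
\end{equation}
Here $[-R_q,0]$ contains at least $q$ cells of $\nu_q$, so $R_q\to\infty$ by Step 2.

By \eqref{split} and doubling, $\nu_q'[-1,0]\asymp\nu_q'[0,1]\asymp1$. Let $I_q'$ be a cell of $\nu_q'$ containing $0$. If $|I_q'|\leq1$, it lies in $[-1,1]$. If $|I_q'|\geq2$, it contains $[-1,0]$ or $[0,1]$. In view of \eqref{cell}, this gives $|I_q'|\asymp1$. Let $B_q$ be the similarity that maps $[0,1]$ onto $I_q'$. Passing to a subsequence, we may assume that $B_q$ converges to a similarity $B$, that $\nu_q$ stabilizes to a limit string $\nu$, and that $B_q^{-1}\nu_q'$ stabilizes to a limit string $\widetilde\nu$. Thus on each bounded interval, for large $q$,
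\[
\nu_q=\nu,\qquad\nu_q'=B_q\widetilde\nu.
\]
Letting $q\to\infty$ in \eqref{split}, we get $\nu=B\widetilde\nu$ on $(-\infty,0)$. By Step 3 this holds on all of $\R$. Now \eqref{split} shows that $B_qB^{-1}\nu=\nu$ on $(-2,-1)$ for large $q$. By Lemma~\ref{rigid}, $B_q=B$ for large $q$. But then $\nu_q'=B\widetilde\nu=\nu=\nu_q$ on $[0,1]$, contrary to \eqref{split}. Hence $\mes\Sigma_1=0$.
\end{proof}

\section{Small ball deviations of Gaussian processes}
Let $V(t)$, $t\in[0,1]$, be a centred Gaussian process whose covariance is the Green function of a positive definite self-adjoint boundary value problem for $(-1)^\ell y^{(2\ell)}$. Examples are the Wiener process, the Brownian bridge and the $(\ell-1)$ times integrated Wiener process; see \cite{NP} for a survey. Let $\|V\|_\mu$ be its norm in $L_2(\mu)$. For an arithmetically self-similar singular $\mu$ it is shown in \cite{Naz} that
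\begin{equation}\label{ball}
\ln\mathbf P\{\|V\|_\mu\leq\eps\}\sim-\eps^{-\frac{2D}{1-D}}\,\zeta(\ln(1/\eps)),\qquad\eps\to0,
\end{equation}
where $\zeta$ is periodic, bounded and separated from zero. For $\ell=1$ it is proved in \cite{Rast} that $\zeta$ is constant if and only if $s$ is. Lemma~\ref{fourier} gives the implication we need for all $\ell$.

\begin{theorem}
For every $\ell$ and every arithmetically self-similar singular measure $\mu$, the function $\zeta$ in \eqref{ball} is not constant.
\end{theorem}
\begin{proof}
Suppose that $\zeta$ is constant. By de Bruijn's Tauberian theorem \cite[Theorem~4.12.9]{BGT}, relation \eqref{ball} then implies that for some $c>0$
\[
-2\ln\mathbf E\,e^{-u\|V\|_\mu^2/2}\sim cu^D,\qquad u\to+\infty.
\]
By the Karhunen--Lo\`eve expansion the left side equals $\sum_p\ln(1+u/\lambda_p)$, where $\lambda_p$ are the eigenvalues of the corresponding problem with weight $\mu$. Replace $u$ by $\tau^{-j}u$, multiply by $\tau^{jD}$ and let $j\to\infty$. By Remark~\ref{bc} and the proof of Lemma~\ref{potential}(a) we obtain $U_\ell(z_\ell u)=cu^D$ for all $u>0$. Lemma~\ref{fourier} with $\varphi=0$ now shows that $s$ is constant. This contradicts Theorem~\ref{main2}.
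\end{proof}

\begin{thebibliography}{99}

\bibitem{Rast} Rastegaev, N., 2024. On the spectrum of the Sturm--Liouville problem with arithmetically self-similar weight. Journal of Spectral Theory, 14(4), pp.~1311--1335. arXiv:2011.13064.

\bibitem{SV} Solomyak, M. and Verbitsky, E., 1995. On a spectral problem related to self-similar measures. Bulletin of the London Mathematical Society, 27(3), pp.~242--248.

\bibitem{KL} Kigami, J. and Lapidus, M.~L., 1993. Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals. Communications in Mathematical Physics, 158, pp.~93--125.

\bibitem{Naz} Nazarov, A.~I., 2006. Logarithmic $L_2$-small ball asymptotics with respect to self-similar measure for some Gaussian processes. Journal of Mathematical Sciences, 133(3), pp.~1314--1327.

\bibitem{VSh} Vladimirov, A.~A. and Sheipak, I.~A., 2013. On the Neumann problem for the Sturm--Liouville equation with Cantor-type self-similar weight. Functional Analysis and Its Applications, 47(4), pp.~261--270.

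\bibitem{V} Vladimirov, A.~A., 2016. Method of oscillation and spectral problem for four-order differential operator with self-similar weight. St.~Petersburg Mathematical Journal, 27(2), pp.~237--244.

\bibitem{Sab} Sabot, C., 2001. Integrated density of states of self-similar Sturm--Liouville operators and holomorphic dynamics in higher dimension. Annales de l'I.H.P. Probabilit\'es et Statistiques, 37(3), pp.~275--311.

\bibitem{Tep} Teplyaev, A., 2007. Spectral zeta functions of fractals and the complex dynamics of polynomials. Transactions of the American Mathematical Society, 359, pp.~4339--4358.

\bibitem{CT} Chen, J.~P. and Teplyaev, A., 2016. Singularly continuous spectrum of a self-similar Laplacian on the half-line. Journal of Mathematical Physics, 57, 052104.

\bibitem{GK} Gantmacher, F.~R. and Krein, M.~G., 2002. Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems. Revised edition, AMS Chelsea.

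\bibitem{GS} Goldstein, M. and Schlag, W., 2001. H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions. Annals of Mathematics, 154, pp.~155--203.

\bibitem{NS} Nikishin, E.~M. and Sorokin, V.~N., 1991. Rational Approximations and Orthogonality. American Mathematical Society.

\bibitem{Kot1} Kotani, S., 1984. Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators. In Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, pp.~225--247.

\bibitem{Kot2} Kotani, S., 1989. Jacobi matrices with random potentials taking finitely many values. Reviews in Mathematical Physics, 1, pp.~129--133.

\bibitem{Lenz} Lenz, D., 2002. Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals. Communications in Mathematical Physics, 227, pp.~119--130.

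\bibitem{Pin} Pinkus, A., 2010. Totally Positive Matrices. Cambridge University Press.

\bibitem{KK} Kac, I.~S. and Krein, M.~G., 1974. On the spectral functions of the string. American Mathematical Society Translations (2), 103, pp.~19--102.

\bibitem{DM} Dym, H. and McKean, H.~P., 1976. Gaussian Processes, Function Theory, and the Inverse Spectral Problem. Academic Press.

\bibitem{NP} Nazarov, A. and Petrova, Yu., 2023. $L_2$-small ball asymptotics for Gaussian random functions: a survey. Probability Surveys, 20, pp.~608--663.

\bibitem{BGT} Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L., 1987. Regular Variation. Cambridge University Press.

\end{thebibliography}
\end{document}
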